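# Restricted elliptic quantum groups for all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anić and Felder showed that the restricted elliptic quantum groups of the classical Lie algebras are Hopf algebras graded by a double groupoid. We construct such Hopf algebras for every simple Lie algebra, every positive level and every modulus. Every finite-dimensional module of the quantum affine algebra, generically shifted, gives a representation. We also prove that every finite-dimensional representation is elliptic up to a factor in its commutant.

## 1. Introduction

### Previous results

Anić and Felder [AF], following Felder and Ren [FeR], define $\pi^2$-graded Hopf algebras. They prove that RTT and crossing relations for a crossing-symmetric $R$-matrix define such an algebra. Using the explicit Jimbo–Miwa–Okado (JMO) weights, they obtain restricted elliptic quantum groups of types $A,B,C,D$. They leave two problems open.

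1. They expect that the monodromy of the qKZ equation gives such Hopf algebras for all Lie types.
2. They prove that the generators act by elliptic functions on tensor products of vector representations, and conjecture this for all finite-dimensional representations.

The closest other results are as follows.

- Hayashi [H] constructed Hopf face algebras from face models without spectral parameter.
- Frenkel and Reshetikhin [FR] obtained elliptic face weights as qKZ connection matrices.
- Date, Jimbo and Okado [DJO] classified vertex operators between integrable modules. In the framework of crystal bases they obtained inversion and crossing relations for the restricted connection matrices.
- Etingof and Moura [EM], using the exchange construction of [EV], built a tensor functor from quantum affine modules to representations of elliptic dynamical $R$-matrices in every type. Their dynamical variable is generic, so the theory is unrestricted.
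- Konno [K] identified these matrices, for classical vector representations, with the JMO weights up to gauge.

We solve the first problem, and prove a corrected form of the conjecture, at each fixed modulus.

### Setting

Let $\mathfrak g$ be a simple Lie algebra with nodes $I$, highest root $\theta$ and dual Coxeter number $h^\vee$. Short roots have square length $2$, and $(\theta,\theta)=2r$. Write $\bar i$ for the node with $\varpi_{\bar i}=-w_0\varpi_i$. Fix an integer $\ell\ge1$ and $\tau$ with $\operatorname{Im}\tau>0$. Put
$$L=r(\ell+h^\vee),\quad \lambda=-\tfrac12rh^\vee,\quad q^x=e^{-\pi \mathrm i x/(L\tau)},\quad p^x=q^{2Lx},\quad h_\mu=\frac{(\mu,\mu+2\rho)}{2L}.$$
Then $|q|<1$.

For a weight $a$, put $a_i=\langle a,\alpha_i^\vee\rangle$ for $i\in I$ and $a_0=\ell-\langle a,\theta^\vee\rangle$. Let $\Lambda$ be the finite set of weights with all $a_i\ge0$. Let $\pi$ be the groupoid with one arrow between any two elements of $\Lambda$. After a shift by $\rho$, this is the groupoid of [AF].

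A $\pi$-graded space is $X=\bigoplus X_{ab}$. Tensor products are $(X\otimes Y)_{ac}=\bigoplus_bX_{ab}\otimes Y_{bc}$, with unit $\mathbf 1$. Maps between such spaces preserve the grading.

For a finite-dimensional type 1 module $V$ over $U=U_q(\hat{\mathfrak g})$, define as in [DJO]
$$F(V)_{ab}=\{v\in V_{b-a}:\ e_i^{a_i+1}v=0\ \text{ for all } i\in I\cup\{0\}\}.$$
Let $V_i$ be the fundamental modules and put $X_i=F(V_i)$. For classical vector representations, $F(V)$ is the space $V^{\rm RSOS}$ of [AF].

Choose $N\geq1$ with $Nh_a\in\mathbb Z$ for all $a\in\Lambda$. Let $\mathbb F$ be the field of elliptic functions with periods $L$ and $NL\tau$. Let $\chi$ act on an $(a,b)$ component by $e^{2\pi \mathrm i(h_b-h_a)}$.

### Results

**Theorem A.** For all finite-dimensional modules $V,W$ there are meromorphic, generically invertible maps $\check R_{VW}(u):F(V)\otimes F(W)\to F(W)\otimes F(V)$ that satisfy the Yang–Baxter equation. Writing $i$ for $V_i$ in subscripts, they have the following properties.

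1. $\check R_{ij}$ is a scalar function times a matrix $R_{ij}$ with entries in $\mathbb F$. Moreover $R_{ii}(0)=1$, and $R_{ij}(u+L\tau)$ is a constant multiple of $(1\otimes\chi^{-1})R_{ij}(u)(\chi\otimes1)$.
2. There is a perfect pairing $\omega_i:X_{\bar i}\otimes X_i\to\mathbf 1$, with dual copairing $\sigma_i:\mathbf 1\to X_i\otimes X_{\bar i}$, such that for every $W$
$$(1\otimes\omega_i)(\check R_{\bar iW}(u+\lambda)\otimes1)(1\otimes\check R_{iW}(u))=\omega_i\otimes1,$$
$$(\check R_{iW}(u)\otimes1)(1\otimes\check R_{\bar iW}(u+\lambda))(\sigma_i\otimes1)=1\otimes\sigma_i .$$

Fix a nonempty $I_0\subset I$ stable under $i\mapsto\bar i$. Fix a nonempty countable $\Omega\subset\mathbb C$ with $\Omega+\lambda=\Omega$. Let $E$ be the algebra generated by the Taylor coefficients of matrices $T_i(u+t)$, for $i\in I_0$ and $u\in\Omega$, subject to the RTT and crossing relations (8) and (9) of §5.

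**Theorem B (main theorem).** For every $\mathfrak g,\ell,\tau$, the algebra $E$ is a $\pi^2$-graded Hopf algebra with bijective antipode. There are constant automorphisms $G_i$ of $X_i$ with $S^2T_i(u+t)=G_iT_i(u-2\lambda+t)G_i^{-1}$.

**Theorem C.**

1. There is a full subcategory $\mathcal C$ of finite-dimensional $U$-modules, closed under tensor products, on which $F$ is a functor to $E$-modules. It contains all but countably many spectral shifts of every module. If $(W,W')$ is a regular pair (§2) in $\mathcal C$, then $F(W)\otimes F(W')\cong F(W\otimes W')$.
2. If $I_0=I$, any tensor product of nonzero modules $F(V_j)$ with generic spectral parameters is simple.

On an $E$-module $M$, the matrix $T_i$ acts as a map $X_i\otimes M\to M\otimes X_i$.

**Theorem D.** Let $M$ be any finite-dimensional $E$-module, and let $i\in I_0$ with $X_i\ne0$. There is an invertible matrix $\widetilde T_i$ with entries in $\mathbb F$ such that, for every $u\in\Omega$,
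$$T_i(u+t)|_M=\widetilde T_i(u+t)\,(1\otimes C_{i,u}(t)),\qquad C_{i,u}\in\operatorname{End}_E(M)\otimes\mathbb C((t)).$$
If $M$ is simple, then $C_{i,u}$ is scalar, and one can arrange $\widetilde T_i(v+L\tau)=\zeta\,(1\otimes\chi^{-1})\widetilde T_i(v)(\chi\otimes1)$ for a root of unity $\zeta$.

A correction factor is necessary. The scalar representations $\mathbb C_f$ of [AF], with $f$ not elliptic, already contradict the literal conjecture.

**What is new.** To my knowledge, Theorems B–D are new. So is the generality of Theorem A, which allows arbitrary modules and has no exceptional values of $\tau$. The main step is Proposition 6, which gives an explicit condition for the restricted fusion operator to be bijective. Its proof uses no crystal bases.

**Comparison with [AF].** Our relations have the form of theirs, with their central series set to $1$. They use Fourier coefficients at $\tau=\mathrm i\infty$ as generators. We fix $\tau$ and use Taylor coefficients, as in [EK]. We do not prove an expansion at that cusp, or a product formula for $G_i$.

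## 2. Conventions and quoted facts

We use $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$, $\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The letters $V,W,Y$ denote finite-dimensional type 1 modules, and $P$ is the flip.

The module $V(z)$ is $V$ with $e_0,f_0$ rescaled by $z,z^{-1}$. Thus $F(V(z))=F(V)$. Put $V[u]=V(q^{2u})$ and $\xi=q^{rh^\vee}$.

Let $\beta$ be a nonnegative integer combination of affine simple roots. We write $\beta_0$ for its coefficient of $\alpha_0$, and $\bar\beta$ for the finite weight obtained by replacing $\alpha_0$ by $-\theta$.

**(F1)** [Lu, CP]. For $b\in\Lambda$, the simple integrable module $\mathcal H_b$ of level $\ell$ is generated by $u_b$ with relations $e_iu_b=0$, $k_iu_b=q_i^{b_i}u_b$ and $f_i^{b_i+1}u_b=0$. As a $U^-$-module it is $U^-/\sum U^-f_i^{b_i+1}$. Its graded dual is $U^+/\sum U^+e_i^{b_i+1}$, generated by $u_b^*$. Put $\mathcal H_b[\beta]=U^-_{-\beta}u_b$. For fixed $\beta_0$, only finitely many of these spaces are nonzero.

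**(F2)** [Lu, Ch. 4 and 32]. There is $\Theta=\sum\Theta_\beta$, with $\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$ and $\Theta_0=1$, such that
$$\Delta(e_i)\Theta=\Theta\,(e_i\otimes1+k_i^{-1}\otimes e_i).$$
Let $\mathcal R_{VW}(z)$ act on $V_\mu\otimes W(z)_\nu$ as $q^{-(\mu,\nu)}\Theta$. This is a power series in $z$ with invertible constant term. The maps $\mathcal R_{VW}(z)P:W(z)\otimes V\to V\otimes W(z)$ are $U$-linear, natural, and satisfy the hexagon identities. Consequently $\mathcal R_{V,W^*}(z)$ is the transpose of $\mathcal R_{VW}(z)^{-1}$ in the second factor.

**(F3)** [KS]; [EM, Theorem 2.1]. $\mathcal R_{VW}(z)$ converges near $0$ and extends meromorphically to $\mathbb C$.

**(F4)** [FM, Introduction and §6]. $V_i(x)\otimes V_j(y)$ is simple unless $y/x=q^k$ for an integer $k$ with $2\le|k|\le rh^\vee$. Also $V_i^*\cong V_{\bar i}(\xi^{-1})=V_{\bar i}[\lambda]$.

Call the ordered pair $(V,W)$ **regular** if $\mathcal R_{VW}$ is holomorphic and invertible at $p^k$ for all $k\ge1$. Call $V,W$ **unlinked** if both $\mathcal R_{VW}$ and $\mathcal R_{WV}$ are holomorphic and invertible at $p^k$ for all $k\ge0$. By (F3), $V$ and $W(z)$ are unlinked for $z$ outside a closed discrete subset of $\mathbb C^\times$.

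## 3. The restricted fusion operator

Lemmas 1–4 are standard ([FR], [DJO], [ABRR], [EV]). We prove them in the form needed.

**Lemma 1.** Let $v\neq0$ have weight $m$ in a finite-dimensional $U_q(\mathfrak{sl}_2)$-module, and let $n\ge0$. If $e^{n+1}v=0$, then $n+m\ge0$. If $n+m\ge0$, then $e^{n+1}v=0$ if and only if $f^{n+m+1}v=0$.

*Proof.* For $m<0$, the map $e^{-m}$ is injective on weight $m$. This gives the first claim. In the second claim, both conditions say that $v$ lies in the sum of the components of highest weight at most $2n+m$. ∎

So $F(V)_{ab}$ is also defined by the equations $f_i^{b_i+1}v=0$. By (F1), each $v\in F(V)_{ab}$ gives a unique $U^-$-linear map $\eta_v:\mathcal H_b\to V$ with $\eta_v(u_b)=v$.

Choose $F_j\in U^-_{-\beta}$ and $E_j\in U^+_\beta$ such that $(F_ju_b)$ and $(E_ju_b^*)$ are dual bases in degree $\beta$. Put $\mathcal J_b[\beta]=\sum_jF_j\otimes E_j$.

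**Lemma 2.** Let $Z$ be a $U^+$-module. A formal sum $s=\sum s[\beta]$, with $s[\beta]\in\mathcal H_b[\beta]\otimes Z$, is killed by all $\Delta(e_i)$ if and only if $s[\beta]=\mathcal J_b[\beta](u_b\otimes w)$ for some $w$ killed by all $e_i^{b_i+1}$.

*Proof.* Since $S(e_i)=-k_i^{-1}e_i$, the condition says that $\varphi\mapsto(\varphi\otimes1)s$ is $U^+$-linear on the graded dual of $\mathcal H_b$. Now apply (F1). ∎

We call such sums *singular*. For $w\in F(W)_{bc}$, let $s_w$ be the singular sum with leading term $u_b\otimes w$. Then $s_w(z)=\sum z^{\beta_0}s_w[\beta]$ is singular for $\mathcal H_b\otimes W(z)$.

The part of $s_w(z)$ indexed by one coset $\beta+\mathbb Z\alpha_i$ is a finite sum, because $W$ has finitely many weights. It is killed by $\Delta(e_i)$ and has $i$-weight $c_i$ in an integrable module. Therefore
$$\Delta(f_i)^{c_i+1}s_w(z)=0. \tag{1}$$

For $v\in F(V)_{ab}$ and $w\in F(W)_{bc}$, define
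$$J_{VW}(z)(v\otimes w)=(\eta_v\otimes1)s_w(z)=\sum_\beta z^{\beta_0}\mathcal J_b[\beta](v\otimes w).$$
This is natural in $V$ and $W$. It is the identity if either module is trivial. Also $J_{V(x),W(y)}(z)=J_{VW}(zy/x)$.

When working in the $(a,c)$ component, let $D$ act on vectors of weight $\nu$ by $q^{(a+c+2\rho,\nu)}$. Let $K$ act on $F(V)_{ab}\otimes F(W)_{bc}$ by $p^{h_c-h_b}$.

**Lemma 3 (qKZ equation).**
$$J_{VW}(pz)=\mathcal R_{VW}(pz)\,(1\otimes D^{-1})\,J_{VW}(z)\,K. \tag{2}$$

*Proof.* Put $\bar s[\beta]=p^{\,h_{b-\bar\beta}-h_b-\beta_0}s_w[\beta]$. The scalar for $\beta+\alpha_i$, divided by the scalar for $\beta$, is the eigenvalue of $k_i^{-2}$ on $\mathcal H_b[\beta]$. For $i=0$ this uses $(\rho,\theta)=r(h^\vee-1)$.

Hence $\bar s$ is killed by $e_i\otimes1+k_i^{-1}\otimes e_i$. By (F2), $\Theta\bar s$ is singular. By Lemma 2 it equals $s_w$.

Multiply the degree $\beta$ part of $s_w=\Theta\bar s$ by $(pz)^{\beta_0}$ and apply $\eta_v\otimes1$, which commutes with $\Theta$. The vector $(\eta_v\otimes 1)s_w[\beta]$ has weights $\mu=b-a-\bar\beta$ and $\nu=c-b+\bar\beta$, and
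$$2L\,h_{b-\bar\beta}=2L\,h_c-(a+c+2\rho,\nu)-(\mu,\nu).$$
This gives (2). ∎

**Lemma 4.** Let $G$ be a matrix function of several variables, holomorphic at $0$. Every formal power series solution of $\Psi(x)=G(x)\Psi(px)$ converges near $0$.

*Proof.* The homogeneous parts satisfy $(1-p^nG_0)\Psi_n=\sum_{m<n}p^mG_{n-m}\Psi_m$. Use the sum of the norms of the coefficients, and suppose $\|G_n\|\le CR^n$. For large $n$, the numbers $y_n=R^{-n}\|\Psi_n\|$ satisfy $y_n\le2C\sum_{m<n}|p|^my_m$. They are bounded because $\prod(1+2C|p|^m)$ converges. ∎

By (2) and Lemma 4, $J_{VW}$ converges near $0$ and extends meromorphically to $\mathbb C$. The map $\eta_v\otimes1$ commutes with $\Delta(f_i)$. So (1) and Lemma 1 show that $J_{VW}(z)$ takes values in $F(V\otimes W(z))$ at each $z\ne0$ where it is holomorphic.

**Lemma 5 (rotation).** For all $V,W$, the map $P(D\otimes1)$ is an isomorphism
$$F(V\otimes W)_{ac}\to F(W\otimes V(p^{-1}))_{ac}.$$

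*Proof.* Let $V'$ be $V$ with each $e_i$ multiplied by $q_i^{-(a_i+c_i+2)}$ and $f_i$ by the inverse scalar. Fix $i$ and put $n=a_i+1$. Let $v,w$ have $i$-weights $m$ and $c_i-a_i-m$.

Let $\gamma_j=\gamma_{n-j}$ be the Gaussian binomial coefficients in $q_i^2$. The $q$-binomial theorem gives
$$e_i^n(v\otimes w)=\sum_j\gamma_j\,q_i^{m(n-j)}\,e_i^jv\otimes e_i^{n-j}w\quad\text{in }V\otimes W,$$
$$e_i^n(w\otimes v)=\sum_j\gamma_j\,q_i^{-j(m+2n)}\,e_i^{n-j}w\otimes e_i^jv\quad\text{in }W\otimes V'.$$
On both right sides, $e_i^jv$ is computed in $V$. The second sum is $P(k_i^{-n}\otimes1)$ applied to the first. Hence $P$ identifies $F(V\otimes W)_{ac}$ with $F(W\otimes V')_{ac}$.

Conjugation by $D$ cancels the rescaling of $e_i$ for $i\neq0$. On $e_0$ it leaves the factor $q^{-r(a_0+c_0+2)-(a+c+2\rho,\theta)}=p^{-1}$. So $D:V'\to V(p^{-1})$ is an isomorphism of modules. ∎

**Proposition 6.** If $(V,W)$ is regular, then $J_{VW}$ is holomorphic at $1$, and
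$$J_{V,W}:=J_{VW}(1):F(V)\otimes F(W)\to F(V\otimes W)$$
is an isomorphism.

*Proof.* The vector $J_{VW}(0)(v\otimes w)$ equals $v\otimes w$ plus terms of strictly lower weight in $V$. So $J_{VW}(p^k)$ is injective for large $k$. By (2) and regularity, $J_{VW}$ is holomorphic and injective at $1$.

It remains to bound $d=\dim F(V\otimes W)_{ac}$. For $k\ge1$, the braiding and Lemma 5 give
$$F(V\otimes W(p^k))_{ac}\cong F(W(p^k)\otimes V)_{ac}\cong F(V\otimes W(p^{k-1}))_{ac}.$$
So all these spaces have dimension $d$.

Let $W^t$ be $W$ with every $e_i$ multiplied by $t$ and every $f_i$ by $t^{-1}$. Rescaling weight spaces gives $W^t\cong W(t^{1+\operatorname{ht}\theta})$. Thus $F(V\otimes W^t)_{ac}$ has dimension $d$ along a sequence $t\to0$. This subspace is killed by
$$(e_i\otimes1+t\,k_i\otimes e_i)^{a_i+1}\quad\text{and}\quad(t\,f_i\otimes k_i^{-1}+1\otimes f_i)^{c_i+1}.$$

Take a limit point in the Grassmannian. It is a $d$-dimensional subspace of $(V\otimes W)_{c-a}$ killed by all $e_i^{a_i+1}\otimes1$ and all $1\otimes f_i^{c_i+1}$. By Lemma 1, a vector in it can have a nonzero component in $V_{b-a}\otimes W_{c-b}$ only if $b\in\Lambda$. That component then lies in $F(V)_{ab}\otimes F(W)_{bc}$. Hence $d\le\dim(F(V)\otimes F(W))_{ac}$. ∎

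**Proposition 7.** If $(V,W)$, $(V,Y)$ and $(W,Y)$ are regular, then so are $(V\otimes W,Y)$ and $(V,W\otimes Y)$, and
$$J_{V\otimes W,Y}(J_{V,W}\otimes1)=J_{V,W\otimes Y}(1\otimes J_{W,Y}). \tag{3}$$

*Proof.* Regularity follows from the hexagon identities. Fix $v\in F(V)_{ab}$, $w\in F(W)_{bc}$ and $y\in F(Y)_{cd}$.

*Formal identity.* By (1) and (F1), there is a $U$-linear map $\Phi$ from $\mathcal H_c$ to Laurent series in $x$ with values in $\mathcal H_b\otimes W(x)$, with $\Phi(u_c)=s_w(x)$. Its component $\mathcal H_c[\gamma]\to\mathcal H_b[\beta]\otimes W$ is homogeneous of degree $\beta_0-\gamma_0$ in $x$. Therefore
$$\Psi(x,x')=(\eta_v\otimes1\otimes1)(\Phi\otimes1)s_y(xx')$$
is a power series in $x,x'$.

The map $(\eta_v\otimes1)\Phi$ is $U^-$-linear and sends $u_c$ to $J_{VW}(x)(v\otimes w)$. So
$$\Psi=J_{V\otimes W(x),Y}(xx')\big(J_{VW}(x)(v\otimes w)\otimes y\big). \tag{4}$$
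The map $(u_b^*\otimes1)\Phi$ is $U^-$-linear and sends $u_c$ to $w$. So the singular sum $(\Phi\otimes1)s_y(xx')$ has leading term $u_b\otimes J_{WY}(x')(w\otimes y)$. By Lemma 2,
$$\Psi=J_{V,W\otimes Y(x')}(x)\big(v\otimes J_{WY}(x')(w\otimes y)\big). \tag{5}$$

*Convergence.* Apply (2) to (5) for each small $x'\ne0$, and to (4) for each small $x\ne0$. This gives identities of power series
$$\Psi(px,x')=A(x,x')\Psi(x,x'),\qquad\Psi(x,px')=A'(x,x')\Psi(x,x').$$
Here $A$ is a product of $\mathcal R_{VW}(px)$, $\mathcal R_{VY}(pxx')$ and a constant invertible matrix. Likewise $A'$ is a product of $\mathcal R_{WY}(px')$, $\mathcal R_{VY}(pxx')$ and a constant invertible matrix. Combining the two equations, Lemma 4 shows that $\Psi$ converges near $0$. It then extends meromorphically to $\mathbb C^2$.

*Evaluation.* The first equation shows that $\Psi$ is holomorphic near $(x,0)$ for $x$ outside a closed discrete set. By regularity this set does not contain $1$. Continuing each Taylor coefficient in $x'$, we see that (4) holds at $x=1$ for small $x'$.

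Both sides of (4) at $x=1$ satisfy the second equation. The matrix $A'$ is holomorphic and invertible at $(1,p^k)$ for all $k\ge0$. Hence $\Psi$ is holomorphic at $(1,1)$, and its value there is the left side of (3) applied to $v\otimes w\otimes y$. The same argument with (5) identifies this value with the right side. ∎

## 4. Proof of Theorem A

### The Yang–Baxter equation

For unlinked $V,W$ put
$$c_{V,W}=P\,\mathcal R_{VW}(1)^{-1},\qquad B_{V,W}=J_{W,V}^{-1}\,F(c_{V,W})\,J_{V,W}.$$
Write $J^{(3)}$ for the isomorphism (3). By naturality,
$$J^{(3)}(B\otimes1)=F(c\otimes1)J^{(3)},\qquad J^{(3)}(1\otimes B)=F(1\otimes c)J^{(3)} \tag{6}$$
whenever these maps are defined. So on pairwise unlinked triples, $B$ inherits the braid relation from $c$.

Identify $F(V[u])$ with $F(V)$ by multiplying the $(a,b)$ component by $q^{2u(h_b-h_a)}$. Define $\check R_{VW}(u_1-u_2)$ to be $B_{V[u_1],W[u_2]}$ under these identifications.

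Explicitly, put $z=q^{-2u}$ and
$$B(z)=J_{WV}(z^{-1})^{-1}P\,\mathcal R_{VW}(z)^{-1}J_{VW}(z).$$
The block of $\check R_{VW}(u)$ from the path $(a,b,c)$ to the path $(a,b',c)$ is the corresponding block of $B(z)$ multiplied by
$$z^{\delta}:=q^{-2u\delta},\qquad\delta=h_b+h_{b'}-h_a-h_c. \tag{7}$$
This matrix is meromorphic, and it is holomorphic and invertible wherever $V[u]$ and $W$ are unlinked. The braid relation for $B$ is the Yang–Baxter equation for $\check R$.

### Ellipticity

Let $V,W$ be fundamental. By (F4) and Schur's lemma,
$$\mathcal R_{WV}(z^{-1})P=\varphi(z)P\,\mathcal R_{VW}(z)^{-1}$$
for a scalar function $\varphi$. Equation (2) for $J_{VW}$ gives
$$J_{WV}(p^{-1}z^{-1})B(pz)=P(1\otimes D^{-1})J_{VW}(z)K.$$
Apply $\mathcal R_{WV}(z^{-1})(1\otimes D^{-1})$ and use (2) for $J_{WV}$. Since $D\otimes D=p^{h_c-h_a}$ on weight $c-a$, we obtain
$$B(pz)=\varphi(z)\,p^{h_a-h_c}\,KB(z)K.$$
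So each block of $B$ is multiplied by $\varphi(z)p^{-\delta}$. By (7), $\check R(u-L)=\varphi(z)\check R(u)$.

The shift $u\mapsto u+L\tau$ fixes $z$ and multiplies (7) by $e^{2\pi \mathrm i\delta}$. Dividing $\check R_{ij}$ by a nonzero entry therefore gives a matrix $R_{ij}$ with the stated periodicity.

### A disc without singularities

**Lemma 8.** $\mathcal R_{V_iV_j}(z)$ is holomorphic and invertible for $|z|<|\xi|$.

*Proof.* Let $0<|z_0|<|\xi|$. The leading Laurent coefficient of $\mathcal R_{V_iV_j}(z)P$ at $z_0$ is a nonzero intertwiner. Its source and target are simple by (F4), so it is invertible. Let $m_{ij}(z_0)\in\mathbb Z$ be the order of this leading term. Then $\mathcal R_{V_iV_j}^{-1}$ has order $-m_{ij}(z_0)$ at $z_0$.

Partial transposition preserves orders, and $V_j(\xi z)^*\cong V_{\bar j}(z)$. So (F2) gives
$$m_{i\bar j}(z_0)=-m_{ij}(\xi z_0).$$
Iterate this relation. All orders vanish near $0$, so they vanish throughout the disc. ∎

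Since $\ell\ge1$, we have $|p\xi^{-1}|=|\xi q^{2r\ell}|<|\xi|$. Hence **$(V_i(x),V_j(y))$ is regular whenever $y/x\in\{\xi^{-1},1,\xi\}$.**

In particular $J_{V_i,V_i}$ is an isomorphism. The module $V_i\otimes V_i$ is simple, so the leading Laurent coefficient of $P\mathcal R_{V_iV_i}(z)^{-1}$ at $z=1$ is scalar. The same then holds for $\check R_{ii}$ at $u=0$. Normalizing by a diagonal entry gives $R_{ii}(0)=1$. This proves part 1.

### Duality and crossing

Let $V=V_i[u]$. Fix an isomorphism $V_i^*\cong V_{\bar i}[\lambda]$, so that $V^*\cong V_{\bar i}[u+\lambda]$. All ordered pairs formed from $V$ and $V^*$ are regular. Define
$$\omega_i=F(\mathrm{ev})\,J_{V^*,V},\qquad\sigma_i=J_{V,V^*}^{-1}\,F(\mathrm{coev}).$$
Under our identifications these maps do not depend on $u$, because the factors $q^{2u(h_b-h_a)}$ cancel along a path $(a,b,a)$.

By (3) and naturality, $J^{(3)}(\sigma_i\otimes1)=F(\mathrm{coev}\otimes1)$ and $F(1\otimes\mathrm{ev})J^{(3)}=1\otimes\omega_i$. Hence $(1\otimes\omega_i)(\sigma_i\otimes1)=1$. The triple $(V^*,V,V^*)$ similarly gives $(\omega_i\otimes1)(1\otimes\sigma_i)=1$. So $\omega_i$ is perfect, with dual copairing $\sigma_i$.

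For generic $u$, a given $W$ is unlinked with both $V$ and $V^*$. Naturality and the hexagon identity give
$$(1\otimes\mathrm{ev})(c_{V^*,W}\otimes1)(1\otimes c_{V,W})=\mathrm{ev}\otimes1,$$
$$(c_{V,W}\otimes1)(1\otimes c_{V^*,W})(\mathrm{coev}\otimes1)=1\otimes\mathrm{coev}.$$
Proposition 7 applies to every triple occurring here. Applying $F$ and using (6) proves part 2. ∎

We also need the following consequence.

**Lemma 9.** The graph on $\Lambda$ with an edge $a\to b$ when some $(X_i)_{ab}\ne0$, $i\in I$, is strongly connected. We have $X_i\ne0$ whenever $\varpi_i\in\Lambda$. If $F(W)\ne0$, then the matrix $n_W=(\dim F(W)_{ab})$ has no zero row or column.

*Proof.* Let $a\in\Lambda$ and $i\in I$ with $a_i>0$. The highest vector of $V_i$ is killed by all $e_j$ with $j\in I$, and by $f_0$. So it lies in $(X_i)_{a-\varpi_i,\,a}$. Hence every vertex is reachable from $0$, and duality supplies the reversed edges.

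It follows that some power $Q$ of $1+\sum_in_{V_i}$ has positive entries. Generic invertibility of $\check R_{iW}$ gives $Qn_W=n_WQ$. If $n_W\ne0$, then $Qn_W$ has no zero row, so $n_W$ has none. The argument for columns is the same. ∎

## 5. The Hopf algebra

### Axioms

A $\pi^2$-graded algebra is an algebra $A$ with orthogonal idempotents $1_{ab}$ summing to $1$. The space $1_{ab}A1_{cd}$ is the component of the square with top edge $(a,b)$ and bottom edge $(c,d)$.

A bialgebra structure consists of a multiplicative coassociative coproduct
$$\Delta:1_{ab}A1_{cd}\to\bigoplus_{e,f}1_{ae}A1_{cf}\otimes1_{eb}A1_{fd},\qquad\Delta(1_{ab})=\sum_e1_{ae}\otimes1_{eb},$$
and a counit $\epsilon$. The counit is supported on components with $a=b$ and $c=d$. It is multiplicative on vertically composable elements, and $\epsilon(1_{aa})=1$.

An antipode is an anti-automorphism $S$ with $S(1_{ab})=1_{ba}$ such that, for $g\in1_{ab}A1_{cd}$,
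$$\sum g_{(1)}S(g_{(2)})=\epsilon(g)\sum_e1_{ae},\qquad\sum S(g_{(1)})g_{(2)}=\epsilon(g)\sum_e1_{ec}.$$
This is the face algebra axiom [H]. It is how we read axiom (H7) of [AF], following its verification in their §5.

### Definition of $E$

Choose homogeneous bases. For a basis vector $x\in X_{ac}$, write $x_-=a$ and $x_+=c$. An *$X$-matrix* is a matrix with entries $T_x^y\in1_{x_-y_-}A1_{x_+y_+}$, where the lower index labels rows.

Define $(T\otimes T')_{xx'}^{yy'}=T_x^y\,T'^{\,y'}_{x'}$ on composable pairs of basis vectors. The empty tensor product is $(T_{\mathbf 1})_a^b=1_{ab}$. A graded map $f$ has matrix given by $f(x)=\sum_y f_x^y\,y$.

For $i\in I_0$ and $u\in\Omega$, let $T_i(u+t)$ be an $X_i$-matrix of formal power series in $t$. Let $A_{\rm free}$ be the $\pi^2$-graded algebra freely generated by their coefficients. Define $E$ as its quotient by the coefficients of
$$\big(T_i(v)\otimes T_j(v')\big)R_{ij}(v-v')=R_{ij}(v-v')\big(T_j(v')\otimes T_i(v)\big), \tag{8}$$
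$$\big(T_{\bar i}(v+\lambda)\otimes T_i(v)\big)\omega_i=\omega_iT_{\mathbf 1},\qquad T_{\mathbf 1}\sigma_i=\sigma_i\big(T_i(v)\otimes T_{\bar i}(v+\lambda)\big). \tag{9}$$
Here $v=u+t$ and $v'=u'+t'$. A pole in (8) is cleared by a power of $t-t'$. Multiplication by $t-t'$ is injective on power series with coefficients in any vector space. So neither this power nor the scalar normalization of $R_{ij}$ affects $E$.

### Proof of Theorem B

Call a tensor product of generating matrices a *word*. Every relation has the form $\mathbf Tf=f\mathbf T'$, with $\mathbf T,\mathbf T'$ words and $f$ a graded map with power series coefficients.

*Bialgebra structure.* On $A_{\rm free}$, put $\Delta T_x^y=\sum_kT_x^k\otimes T_k^y$ and $\epsilon(T_x^y)=\delta_{xy}$. The same formulas then hold for words. For $Z=\mathbf Tf-f\mathbf T'$ we have $\epsilon(Z)=0$ and
$$\Delta Z_x^y=\sum_k\mathbf T_x^k\otimes Z_k^y+\sum_kZ_x^k\otimes\mathbf T'^{\,y}_k .$$
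So $\Delta$ and $\epsilon$ descend to $E$.

*Inverses.* Let $\Pi$ and $\Pi'$ be the diagonal matrices with entries $\sum_e1_{x_-e}$ and $\sum_e1_{ex_+}$. They commute with graded maps. An *inverse* of an $X$-matrix $T$ over $E$ is a matrix $\overline T$ with
$$\overline T{}_x^y\in1_{y_+x_+}E1_{y_-x_-},\qquad T\overline T=\Pi,\qquad\overline TT=\Pi'.$$
The grading gives $\Pi'\overline T=\overline T=\overline T\Pi$. Inverses have two properties.

(a) $T_{\mathbf 1}$ has the inverse with $(a,b)$ entry $1_{ba}$. If $T,T'$ have inverses, then $T\otimes T'$ has the inverse with entries $\overline{T'}{}_{x'}^{y'}\,\overline T{}_x^y$. To check this, contract the two middle factors and then the two outer ones. Terms indexed by non-composable pairs vanish by the grading.

(b) If $Tf=fT'$ and both matrices have inverses, then
$$\overline Tf=\overline TfT'\overline{T'}=\overline TTf\overline{T'}=f\overline{T'}.$$

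*The generators have inverses.* Put $T=T_i(v)$ and $T^*=T_{\bar i}(v+\lambda)$. By Theorem A, there is a basis $x^*$ of $X_{\bar i}$ dual under $\omega_i$ to the basis $x$ of $X_i$. Summing (9) over the index belonging to $\mathbf 1$ gives
$$\sum_k(T^*)_{x^*}^{k^*}\,T_y^k=\delta_{xy}\sum_e1_{x_+e},\qquad\sum_kT_k^x\,(T^*)_{k^*}^{y^*}=\delta_{xy}\sum_e1_{ex_-}. \tag{10}$$
So $T^*$ has the inverse $\overline{T^*}{}_{k^*}^{y^*}=T_y^k$. The map $(i,u)\mapsto(\bar i,u+\lambda)$ permutes $I_0\times\Omega$. Hence every generating matrix has an inverse.

*The antipode.* Define an antihomomorphism $S:A_{\rm free}\to E$ by $S(1_{ab})=1_{ba}$ and $S(T)=\overline T$. By (a), it sends every word to an inverse of that word. By (b), it kills all relations, so it descends to $E$.

For the entries of a word, the antipode identities are exactly $\mathbf T\overline{\mathbf T}=\Pi$ and $\overline{\mathbf T}\mathbf T=\Pi'$. The coefficients of these entries span $E$ when the factors have independent variables. So the identities hold on all of $E$.

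*Bijectivity.* Exchange $1_{ab}$ with $1_{ba}$ and transpose all matrices. This preserves the form of words and relations. Equation (10) now says that the transpose of $T$ has the inverse $T^*$. The same construction therefore gives an antihomomorphism $S':E\to E$ with $S'(T_y^k)=(T^*)_{k^*}^{y^*}$. It is inverse to $S$ on generators, hence everywhere.

Finally, $S$ sends $T_{\bar i}(v+\lambda)$ to the transpose of $T_i(v)$ with respect to $\omega_i$. Applying this twice gives the formula for $S^2$. ∎

By [AF, §2], the finite-dimensional $E$-modules form a rigid monoidal category.

## 6. Proof of Theorem C

An $E$-module $M$ is $\pi$-graded by $M_{ab}=1_{ab}M$. Its action is encoded by the maps
$$T_i^M:X_i\otimes M\to M\otimes X_i,\qquad x\otimes m\mapsto\sum_yT_x^ym\otimes y.$$
These maps are invertible by (10). Also $T^{M\otimes M'}=(1\otimes T^{M'})(T^M\otimes1)$. Relation (8) becomes
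$$(1\otimes R_{ij}(v-v'))(T_i^M(v)\otimes1)(1\otimes T_j^M(v'))=(T_j^M(v')\otimes1)(1\otimes T_i^M(v))(R_{ij}(v-v')\otimes1). \tag{11}$$

**Part 1.** Let $\mathcal C$ consist of the modules unlinked with every $V_i[u]$, for $i\in I_0$ and $u\in\Omega$. It is closed under tensor products by the hexagon identities. Since $\Omega$ is countable, it contains $W[w]$ for all but countably many $w$.

For $W\in\mathcal C$, let $T_i(u+t)$ act on $F(W)$ by the Taylor series of $\check R_{iW}(u+t)$. Then (11) is the Yang–Baxter equation, and (9) is Theorem A(2). Naturality of $B$ makes $F$ a functor.

If $(W,W')$ is a regular pair in $\mathcal C$, then (6) and the hexagon identity show that $J_{W,W'}$ is $E$-linear. It is an isomorphism by Proposition 6.

**Part 2.** Write $X_j[w]$ for the $E$-module $F(V_j[w])$. On it, $T_i(v)$ acts by $\check R_{ij}(v-w)$. Here "generic" means that the $U$-modules giving the tensor factors are pairwise unlinked, and that $V_j[w]$ and $V_{\bar j}[w-\lambda]$ lie in $\mathcal C$ for each factor. This excludes countably many values of each parameter and of each difference.

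We use induction on the number of factors, with the standard device of evaluating at a point where $R_{jj}=1$. The empty product $\mathbf 1$ is simple by the connectivity in Lemma 9.

Let $M=X_j[w]\otimes M'$ with $M'$ simple, and let $0\ne M_1\subset M$ be a submodule. The meromorphic matrix $T_j^M(v)$ maps $X_j\otimes M_1$ into $M_1\otimes X_j$ near $\Omega$, hence for all $v$. Its leading Laurent coefficient at $v=w$ is a nonzero multiple of $1\otimes T_j^{M'}(w)$, and $T_j^{M'}(w)$ is invertible.

Take a nonzero homogeneous $n\in M_1$ and write $T_j^{M'}(w)n=\sum_ym_y\otimes y$. Then $X_j\otimes m_y\subset M_1$ for all $y$, and some $m_y$ is nonzero. So the graded space
$$M_1'=\{m\in M':X_j\otimes m\subset M_1\}$$
is nonzero. It is the kernel of
$$M'\xrightarrow{\ \sigma_{\bar j}\otimes1\ }X_{\bar j}[w-\lambda]\otimes X_j[w]\otimes M'\longrightarrow X_{\bar j}[w-\lambda]\otimes(M/M_1).$$
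These maps are $E$-linear, because $\sigma_{\bar j}=J^{-1}F(\mathrm{coev})$ is $E$-linear by part 1. Hence $M_1'=M'$, and so $M_1=M$. ∎

## 7. Proof of Theorem D

Fix $i$ and $u\in\Omega$. Put $X=X_i$, $T=T_i^M(u+t)$ and $\mathbb K=\mathbb C((t))$. Embed $\mathbb F$ in $\mathbb K$ by Laurent expansion at $u$.

In (11), replace $T_i^M(v)$ by an unknown graded map $Y:X\otimes M\to M\otimes X$. Keep $T_j^M(u'+t')$, and expand in powers of $t'$. Do this for all $j\in I_0$ and $u'\in\Omega$.

The field $\mathbb F$ is closed under translation and differentiation. So the result is a homogeneous linear system for $Y$ **with coefficients in $\mathbb F$**, and this system does not depend on $u$. Let $\mathcal S$ be its solution space over $\mathbb F$. Its solution space over $\mathbb K$ is $\mathcal S\otimes_{\mathbb F}\mathbb K$, which contains $T$.

**Claim.** $\mathcal S\otimes_{\mathbb F}\mathbb K=\{T(1\otimes C):C\in\operatorname{End}_E(M)\otimes\mathbb K\}$.

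The right side consists of solutions, since $C$ commutes with the action of $E$. Conversely, let $Y$ be a solution over $\mathbb K$. After scaling, its entries lie in $\mathbb C[[t]]$.

Take $(j,u')=(i,u)$. The equation then holds over $\mathbb C[[t,t']]$, so we may set $t'=t$. Since $R_{ii}(0)=1$, we get $(Y\otimes1)(1\otimes T)=(T\otimes1)(1\otimes Y)$. Equivalently,
$$(T^{-1}Y)\otimes1=1\otimes(YT^{-1})\quad\text{on }X\otimes M\otimes X.$$

Consider a summand $X_{ab}\otimes M_{bc}\otimes X_{cd}$. The left side fixes $c$, acts trivially on the last factor, and does not depend on $d$. The right side fixes $b$, acts trivially on the first factor, and does not depend on $a$. By Lemma 9, for every $b,c$ there are $a,d$ with $X_{ab}\ne0$ and $X_{cd}\ne0$. Hence both sides equal $1\otimes C\otimes1$ for a graded endomorphism $C$ of $M\otimes\mathbb K$, and
$$Y=T(1\otimes C)=(C\otimes1)T.$$

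Now take any $(j,u')$, and write $T'=T_j^M(u'+t')$ and $R=R_{ij}(v-v')$. Substitute $Y=(C\otimes1)T$ into the system and use (11). This gives
$$\Big(\big[(C\otimes1)T'-T'(1\otimes C)\big]\otimes1_X\Big)(1\otimes T)(R\otimes1)=0.$$
The last two factors are invertible over $\mathbb K[[t']]$. By Lemma 9, tensoring with $X$ is faithful. So the bracket vanishes, and $C$ commutes with all generators of $E$. This proves the claim.

The determinant is a nonzero polynomial on $\mathcal S\otimes_{\mathbb F}\mathbb K$, because $T$ is invertible. Since $\mathbb F$ is infinite, $\mathcal S$ contains an invertible element $\widetilde T_i$. By the claim, $\widetilde T_i=T(1\otimes C)$ with $C\in\operatorname{End}_E(M)\otimes\mathbb K$. This $C$ is invertible by Lemma 9. Take $C_{i,u}=C^{-1}$.

Suppose $M$ is simple. Then $\operatorname{End}_E(M)=\mathbb C$ and $\dim_{\mathbb F}\mathcal S=1$. Normalize one entry of $\widetilde T_i$ to be $1$. By Theorem A(1), the transformation
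$$Y(v)\mapsto(1\otimes\chi)\,Y(v+L\tau)\,(\chi^{-1}\otimes1)$$
preserves $\mathcal S$. So it multiplies $\widetilde T_i$ by an element $\zeta\in\mathbb F$. The normalized entry shows that $\zeta$ is a root of unity. ∎

**Remark.** The factorization in Theorem D used only four facts: the $R$-matrices are elliptic up to scalars, $R_{ii}(0)=1$, the operators $T_i^M$ are invertible, and every height has an incoming and an outgoing edge. It therefore also holds for every finite-dimensional solution, by invertible germs $T(u)$ at fixed $\tau$, of the RTT relations of [AF] with JMO weights and $\ell\ge1$.
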